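\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\ttT}{\mathtt{T}}
\newcommand{\ttK}{\mathtt{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\di}[1]{\mathop{}\!\mathrm{d}#1}
\newcommand{\skp}[2]{\langle #1, #2\rangle}
\newcommand{\skpL}[2]{( #1, #2)_c}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normL}[1]{\lVert #1\rVert_c}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
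\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Bifurcation for sign-changing Helmholtz equations]{A short proof of bifurcation for nonlinear Helmholtz equations with sign-changing diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B32; 47J15; 58E07}
\keywords{Bifurcation; Helmholtz equation; Sign-changing coefficient; $\ttT$-coercivity; Legendre transform}

\begin{abstract}
  Mandel, Moitier and Verf\"urth showed that every eigenvalue of a weakly $\ttT$-coercive Helmholtz operator is a
  bifurcation point for the associated cubic equation, and that Rabinowitz' alternative holds at eigenvalues of odd
  multiplicity. We give a short proof that quotes no bifurcation theorem. Inverting the nonlinear operator just below a
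  given eigenvalue turns that eigenvalue into the largest one, and the bifurcating solutions are then maximizers of a
  weakly continuous functional on small balls. No spectral flow, index theory for critical points, minimax argument or
  Lyapunov--Schmidt reduction is needed. The same shift reduces the global alternative to a signed count of two points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the small solutions, and their continuation, of
\begin{equation}\label{eq:NL}
  -\diver(\sigma(x)\,\nabla u) - \lambda\, c(x)\, u = \kappa(x)\, u^3 \quad\text{in }\Omega,
  \qquad u\in \rmH_0^1(\Omega),
\end{equation}
where $\Omega\subset\R^N$ is bounded and $\sigma$ takes both signs. The equation models waveguides that contain a
metamaterial. Its principal part is not coercive, and the usual substitute for coercivity is the weak
$\ttT$-coercivity of~\cite{BCZ,BCC}. Under this hypothesis, Mandel, Moitier and Verf\"urth~\cite{MMV} proved that
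nontrivial solutions bifurcate from every eigenvalue of the linear problem, and that they do so globally if the
multiplicity is odd. The obstacle is that the energy
\[
  \Psi_\lambda(u) \coloneqq \frac12\int_\Omega \bigl(\sigma\,|\nabla u|^2 - \lambda\, c\, u^2\bigr)\di{x}
  - \frac14\int_\Omega \kappa\, u^4\di{x}
\]
has infinite Morse index and coindex at the origin. The proof in~\cite{MMV} therefore invokes the spectral flow
bifurcation theorem of~\cite{FPR,PW}, which in~\cite{PW} is derived from a normal form for paths of Fredholm
operators, a finite-dimensional reduction and the Conley index. It also uses the analytic Fredholm theorem and
Rabinowitz' Global Bifurcation Theorem~\cite{Rab71}.

\medskip

We prove the same theorem without any of these results. The argument has three parts.
\begin{enumerate}[(i)]
  \item\label{it:1} The linear operator has compact symmetric resolvents. If $\lambda_*$ is any eigenvalue and $\ell$
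        lies slightly below it, then $(\lambda_*-\ell)^{-1}$ is the \emph{largest} eigenvalue of the resolvent at $\ell$.
  \item\label{it:2} Near the origin, the \emph{nonlinear} resolvent at $\ell$ is the gradient of a weakly continuous
        functional, namely the Legendre transform of $\Psi_\ell$. Its maximizers on small balls of $\rmL^2(\Omega)$
        yield solutions that bifurcate from $\lambda_*$, whatever the multiplicity $m$ of $\lambda_*$ is.
  \item\label{it:3} If the bifurcating component is bounded and contains no second trivial solution, we add one scalar
        equation to~\eqref{eq:NL}. The new system has degree zero and exactly two zeros, of indices $-1$ and $(-1)^m$.
        So $m$ is even.
\end{enumerate}

\medskip

We indicate where these ideas come from. Part~\ref{it:1} follows the resolvent approach of~\cite{CCC,MMV}, except that
a countability argument replaces the analytic Fredholm theorem. Shifting and inverting in order to make a chosen
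eigenvalue extremal is the principle of Wielandt's inverse iteration.

The closest predecessor of~\ref{it:2} is Krasnosel'skii's theorem on compact potential
operators~\cite[Chapter~VI]{Kra}. There the largest eigenvalue is handled by the maximization that we use below, whereas
the other eigenvalues require a minimax construction. Later proofs reduce the problem to the eigenspace, see
B\"ohme~\cite{Boe} and Rabinowitz~\cite{Rab77}, and also Marino~\cite{Mar}. Legendre duality as a remedy for strong
indefiniteness goes back to Clarke and Ekeland~\cite{CE}. Our contribution is the observation that a local Legendre
transform, taken just below $\lambda_*$, reduces every eigenvalue to Krasnosel'skii's easy case. We are not aware of an
earlier proof along these lines.

Part~\ref{it:3} is a variant of Ize's proof of Rabinowitz' theorem by a complementing equation~\cite{Ize}, see
also~\cite[Chapter~3]{Nir} and~\cite{FMP}. We claim no novelty for the method. Our choice of the extra equation and of
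the shift makes both zeros explicit and nondegenerate. Recently, Skiba and Waterstraat~\cite{SW} proved local
bifurcation at eigenvalues of odd multiplicity by means of vector bundles and homology. Their result covers neither even
multiplicities nor the global alternative.

\subsection{Notation}

All spaces are real. We write $H\coloneqq\rmH_0^1(\Omega)$ and
\[
  a(u,v)\coloneqq\int_\Omega\sigma\,\nabla u\cdot\nabla v\di{x},\qquad
  \skp{u}{v}\coloneqq\int_\Omega|\sigma|\,\nabla u\cdot\nabla v\di{x},\qquad
  \skpL{f}{h}\coloneqq\int_\Omega c\,f h\di{x}.
\]
Under Assumption~\ref{hyp:1} below, the last two forms are inner products on $H$ and $\rmL^2(\Omega)$, and their norms
$\norm{\cdot}$ and $\normL{\cdot}$ are equivalent to the usual ones. The space $H\times\R$ carries the product Hilbert
norm.

\subsection{Outline}

The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:linear} carries out part~\ref{it:1}, and
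Section~\ref{sec:proof} carries out parts~\ref{it:2} and~\ref{it:3}.

\section{Main result}\label{sec:main}

Our hypotheses are those of~\cite{MMV}.

\begin{assumption}\label{hyp:1}
  The set $\Omega\subset\R^N$ is a bounded domain and $N\in\{1,2,3\}$. It contains disjoint nonempty open sets
  $\Omega_\pm$, whose union is dense in $\Omega$, such that $\pm\sigma>0$ on $\Omega_\pm$. The functions $\sigma$,
  $1/\sigma$, $c$, $\kappa$ belong to $\rmL^\infty(\Omega)$, and $c\geq\alpha>0$ almost everywhere.
\end{assumption}

\begin{assumption}\label{hyp:2}
  For some isomorphism $\ttT$ of $H$ and some compact linear operator $\ttK$ on $H$, the form
  $(u,v)\mapsto a(u,\ttT v)+\skp{\ttK u}{v}$ is coercive.
\end{assumption}

We call $\lambda\in\R$ an \emph{eigenvalue} if $a(\phi,\cdot)=\lambda\skpL{\phi}{\cdot}$ on $H$ for some
$\phi\in H\setminus\{0\}$. Its \emph{multiplicity} is the dimension of the corresponding eigenspace. A weak solution
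$(u,\lambda)$ of~\eqref{eq:NL} is \emph{trivial} if $u=0$. Let $\cS\subset H\times\R$ be the closure of the set of
nontrivial solutions. The points $(0,\lambda)\in\cS$ are the \emph{bifurcation points}.

\begin{thm}[{\cite[Theorem~2.1]{MMV}}]\label{thm:main}
  Let Assumptions~\ref{hyp:1} and~\ref{hyp:2} hold. The eigenvalues, repeated according to multiplicity, form a
  nondecreasing sequence $(\lambda_j)_{j\in\Z}$ with $\lambda_j\to\pm\infty$ as $j\to\pm\infty$, and every
  $(0,\lambda_j)$ is a bifurcation point for~\eqref{eq:NL}. If the multiplicity of $\lambda_j$ is odd, then the
  connected component $\cC_j$ of $(0,\lambda_j)$ in $\cS$
  \begin{enumerate}[(I)]
    \item is unbounded in $H\times\R$, or
    \item contains a point $(0,\lambda_k)$ with $\lambda_k\neq\lambda_j$.
  \end{enumerate}
\end{thm}

\begin{rem}
  The proof gives more than a bifurcating sequence. For \emph{every} small $r>0$ it produces a solution $(u,\lambda)$
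  with $\norm{u}$ comparable to $r$ and $\lambda=\lambda_j+\OO(r^2)$.
\end{rem}

\section{Linear Theory}\label{sec:linear}

From now on Assumptions~\ref{hyp:1} and~\ref{hyp:2} are in force. Define $A,G\colon H\to H$ and
$C\colon\rmL^2(\Omega)\to H$ by
\[
  \skp{Au}{v}=a(u,v),\qquad \skp{G(u)}{v}=\int_\Omega\kappa\,u^3v\di{x},\qquad \skp{Cf}{v}=\skpL{f}{v}
  \qquad (v\in H).
\]
The operator $C$ is the adjoint of the compact and dense embedding $H\hookrightarrow\rmL^2(\Omega)$, so it is compact
and injective. Since $H$ embeds compactly into $\rmL^4(\Omega)$, the cubic map $G$ is smooth and compact, and
$\norm{G(u)}\lesssim\norm{u}^3$. With the self-adjoint operator $A_\lambda\coloneqq A-\lambda C$ on $H$,
equation~\eqref{eq:NL} reads
\begin{equation}\label{eq:op}
  \nabla\Psi_\lambda(u)=A_\lambda u-G(u)=0 .
\end{equation}

\begin{prop}\label{prop:linear}
  \hfill
  \begin{enumerate}[(a)]
    \item If $\ell\in\R$ is not an eigenvalue, then $A_\ell$ is invertible.
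    \item There is an orthonormal basis $(\phi_j)_{j\in\Z}$ of $(\rmL^2(\Omega),\skpL{\cdot}{\cdot})$ consisting of
          eigenfunctions. Their span is dense in $H$, and their eigenvalues $\lambda_j$ are nondecreasing with
          $\lambda_j\to\pm\infty$ as $j\to\pm\infty$. Each eigenspace is spanned by some of the $\phi_j$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (a) By the Lax--Milgram Lemma, $\ttT^*A+\ttK$ is invertible. It differs from $\ttT^*A_\ell$ by a compact operator, so
  the Fredholm alternative shows that $A_\ell$ is invertible as soon as it is injective.

  (b) As $a$ is symmetric, eigenfunctions for different eigenvalues are orthogonal in the separable space
  $\rmL^2(\Omega)$. So there are at most countably many eigenvalues, and we may fix $\ell\in\R$ that is not one of them.
  The operator $R_\ell\coloneqq A_\ell^{-1}C$ is compact and injective. It is symmetric on $\rmL^2(\Omega)$ because
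  $\skpL{R_\ell f}{h}=\skp{A_\ell^{-1}Cf}{Ch}$. Moreover, $R_\ell\phi=\mu\phi$ with $\mu\neq0$ means that $\phi\in H$
  and $A\phi=(\ell+\mu^{-1})C\phi$. The spectral theorem thus provides an orthonormal basis of eigenfunctions $\phi_j$
  with $|\lambda_j|\to\infty$, and by orthogonality each eigenspace is spanned by the $\phi_j$ it contains.

  If $v\in H$ is orthogonal in $H$ to all $\phi_j$, then $0=\skp{R_\ell\phi_j}{v}=\skpL{\phi_j}{A_\ell^{-1}v}$ for all
  $j$, whence $v=0$. So the span is dense in $H$. If we had $\lambda_j\geq-\Lambda$ for all $j$, then
  $a(u,u)\geq-\Lambda\normL{u}^2$ would hold on the span and therefore on $H$. But for a nonzero test function $\chi$,
  a point $x_0\in\Omega_-$ and $u=\chi((\cdot-x_0)/\varepsilon)$ we have $a(u,u)/\normL{u}^2\to-\infty$ as
  $\varepsilon\to0$. Hence the eigenvalues are unbounded from below. Using $\Omega_+$ we see that they are unbounded
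  from above, so they can be ordered as claimed.
\end{proof}

Since $R_\ell\phi_j=(\lambda_j-\ell)^{-1}\phi_j$ for every $\ell$ that is not an eigenvalue, we obtain the fact on which
both halves of the proof rest.

\begin{cor}\label{cor:shift}
  Let $\lambda_*$ be an eigenvalue of multiplicity $m$, and let $\delta>0$ be so small that
  $[\lambda_*-\delta,\lambda_*+\delta]$ contains no other eigenvalue. Put
  \[
    \ell\coloneqq\lambda_*-\delta,\qquad R\coloneqq A_\ell^{-1}C .
  \]
  Then $R$ is diagonal in the basis $(\phi_j)$. Exactly $m$ diagonal entries are equal to $1/\delta$, and all others are
  smaller than $1/(2\delta)$. In particular,
  \begin{equation}\label{eq:top}
    \max_{\normL{f}\leq r}\ \skpL{Rf}{f}=\frac{r^2}{\delta}\qquad(r>0).
  \end{equation}
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The assertion on the eigenvalue sequence is part of Proposition~\ref{prop:linear}. Fix an eigenvalue
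$\lambda_*=\lambda_j$ and let $m$ be its multiplicity.

\subsection{Local bifurcation}\label{sec:local}

Let $\delta$, $\ell$, $R$ be as in Corollary~\ref{cor:shift}.

\medskip
\noindent\textbf{Step 1: The dual functional.}
By the Inverse Function Theorem, $u\mapsto A_\ell u-G(u)$ has a smooth local inverse at $0\in H$. For small
$f\in\rmL^2(\Omega)$ let $U(f)$ be the value of this inverse at $Cf$. Then $\norm{U(f)}\lesssim\normL{f}$ and
\begin{equation}\label{eq:U}
  A_\ell U(f)-G(U(f))=Cf,\qquad\text{hence}\qquad U(f)=Rf+\OO(\normL{f}^3)\quad\text{in }H.
\end{equation}
Define
\[
  \Phi(f)\coloneqq\skp{Cf}{U(f)}-\Psi_\ell(U(f)).
\]
When we differentiate, the terms containing $U'(f)$ cancel because $\nabla\Psi_\ell(U(f))=Cf$. What remains is
$\Phi'(f)[h]=\skpL{U(f)}{h}$. Thus $\Phi(f)=\int_0^1\skpL{U(sf)}{f}\di{s}$, and~\eqref{eq:U} gives
\begin{equation}\label{eq:Phi}
  2\Phi(f)=\skpL{Rf}{f}+\OO(\normL{f}^4)=\skpL{U(f)}{f}+\OO(\normL{f}^4).
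\end{equation}

\medskip
\noindent\textbf{Step 2: Maximization.}
Let $r>0$ be small and $B_r\coloneqq\{f\in\rmL^2(\Omega):\normL{f}\leq r\}$. The value $\Phi(f)$ is a continuous
function of $Cf\in H$, and $C$ is compact. So $\Phi$ is weakly sequentially continuous on $B_r$ and attains its maximum
there at some point $f_r$. Put $u_r\coloneqq U(f_r)$. From~\eqref{eq:Phi} and~\eqref{eq:top} we get
\begin{equation}\label{eq:level}
  \skpL{u_r}{f_r}=2\max_{B_r}\Phi+\OO(r^4)=\frac{r^2}{\delta}+\OO(r^4).
\end{equation}
In particular, $u_r\neq0$ for small $r$. Since $B_r$ is convex, maximality implies
$\skpL{u_r}{f-f_r}=\Phi'(f_r)[f-f_r]\leq0$ for all $f\in B_r$. In other words, $f_r$ maximizes the linear form
$\skpL{u_r}{\cdot}$ on $B_r$, which means that
\[
  f_r=\tau_r u_r\qquad\text{with}\quad\tau_r\coloneqq r/\normL{u_r}.
\]
Now~\eqref{eq:U} becomes $A_\ell u_r-G(u_r)=\tau_rCu_r$, so $(u_r,\ell+\tau_r)$ is a nontrivial solution
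of~\eqref{eq:op}. Multiplying~\eqref{eq:level} by $\tau_r$ we find $r^2=\tau_r(r^2/\delta+\OO(r^4))$, that is,
$\tau_r=\delta+\OO(r^2)$. Therefore
\[
  \ell+\tau_r=\lambda_*+\OO(r^2)\qquad\text{and}\qquad r\lesssim\normL{u_r}\lesssim\norm{u_r}\lesssim r .
\]
Letting $r\to0$ shows that $(0,\lambda_*)$ is a bifurcation point. \qed

\begin{rem}
  The compactness of $G$ was not used here. If the error terms are replaced by the corresponding little-$o$ terms, the
  argument proves bifurcation from $\lambda_*$ for every gradient map $G$ of class $C^1$ with $G(0)=0$ and $G'(0)=0$.
\end{rem}

\subsection{Known topological tools}

The global statement requires two textbook facts. For the first one see~\cite[Chapter~I]{Why}
or~\cite[Lemma~1.1]{Rab71}, and for the second one see~\cite[\S8]{Dei}.

\begin{lem}[Separation]\label{lem:sep}
  Let $P$ and $Q$ be disjoint closed subsets of a compact metric space $X$. If no connected subset of $X$ meets both,
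  then $X$ is the disjoint union of two compact sets $Z\supset P$ and $Z'\supset Q$.
\end{lem}

\begin{lem}[Leray--Schauder degree]\label{lem:deg}
  Let $D$ be a bounded open subset of a real Banach space $E$, and let $\Theta_s\colon\overline D\to E$,
  $0\leq s\leq1$, be maps without zeros on $\partial D$ such that $(s,z)\mapsto z-\Theta_s(z)$ is continuous with
  relatively compact range.
  \begin{enumerate}[(a)]
    \item The degree $\deg(\Theta_s,D,0)$ does not depend on $s$, and it vanishes if $\Theta_1$ has no zero.
    \item If $\Theta_0$ is of class $C^1$ and $\Theta_0'(z)$ is invertible at each zero $z$, then
          $\deg(\Theta_0,D,0)=\sum_z(-1)^{\beta(z)}$. The sum runs over the zeros, and $\beta(z)$ is the total algebraic
          multiplicity of the negative eigenvalues of $\Theta_0'(z)$.
  \end{enumerate}
\end{lem}

\subsection{Global bifurcation}\label{sec:global}

We begin with two observations. First, if $\ell$ is not an eigenvalue, then~\eqref{eq:op} is equivalent to
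\begin{equation}\label{eq:F}
  F(u,\lambda)\coloneqq u-A_\ell^{-1}\bigl((\lambda-\ell)Cu+G(u)\bigr)=0 .
\end{equation}
As $C$ and $G$ are compact, bounded closed subsets of $\cS$ are compact. Second, \eqref{eq:F} implies
$\norm{u}\lesssim(|\lambda-\ell|+\norm{u}^2)\norm{u}$, which forces $u=0$ near $(0,\ell)$. So the only trivial solutions
in $\cS$ are the points $(0,\lambda_k)$.

Suppose now that both (I) and (II) fail. Then $\cC_j$ is bounded, and $p\coloneqq(0,\lambda_*)$ is the only trivial
solution it contains. We have to show that $m$ is even.

\medskip
\noindent\textbf{Step 1: Isolating the component.}
Let $B\subset H\times\R$ be an open ball containing $\cC_j$. The set $X\coloneqq\cS\cap\overline B$ is compact and
contains only finitely many trivial solutions. Let $Q$ consist of $X\cap\partial B$ and the trivial solutions in
$X\setminus\{p\}$. Then $Q$ is closed and disjoint from $\cC_j$, so Lemma~\ref{lem:sep} applies with $P=\{p\}$. It
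yields a compact set $Z\subset\cS\cap B$ whose only trivial solution is $p$ and for which
$\cS\setminus Z=Z'\cup(\cS\setminus B)$ is closed. Choose
\[
  0<\eta<\dist(Z,\cS\setminus Z)\qquad\text{and put}\qquad D\coloneqq\{z\in H\times\R:\dist(z,Z)<\eta\}.
\]
Every solution in $\overline D\setminus Z$ lies outside $\cS$ and is therefore trivial. Since $p\in Z$, the solutions on
$\partial D$ are of the form $(0,\lambda)$ with $|\lambda-\lambda_*|\geq\eta$.

\medskip
\noindent\textbf{Step 2: An additional equation.}
Take $\delta$, $\ell$, $R$ as in Corollary~\ref{cor:shift} with $\delta<\eta$, use this $\ell$ in~\eqref{eq:F}, and set
\[
  g(u,\lambda)\coloneqq(\lambda-\lambda_*)^2-\delta^2-M\norm{u}^2 .
\]
On the compact set $Z\cap\{|\lambda-\lambda_*|\geq\delta\}$ the norm $\norm{u}$ is bounded away from zero. So we can fix
$M>0$ such that $g<0$ on $Z$. On the other hand, $g\geq\eta^2-\delta^2>0$ at every solution on $\partial D$. Hence the
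compact perturbations of the identity
\[
  \Theta_s\coloneqq\bigl(F,\ (1-s)g+s\bigr)\colon\overline D\to H\times\R\qquad(0\leq s\leq1)
\]
do not vanish on $\partial D$, and $\Theta_1$ vanishes nowhere. Lemma~\ref{lem:deg}(a) gives $\deg(\Theta_0,D,0)=0$.

\medskip
\noindent\textbf{Step 3: Counting the zeros.}
A zero of $\Theta_0=(F,g)$ in $D$ is a solution outside $Z$, so it is trivial. The zeros are therefore exactly the two
points $z_\pm\coloneqq(0,\lambda_*\pm\delta)\in D$, and
\[
  \Theta_0'(z_-)=\begin{pmatrix} I&0\\0&-2\delta\end{pmatrix},\qquad
  \Theta_0'(z_+)=\begin{pmatrix} I-2\delta R&0\\0&2\delta\end{pmatrix}.
\]
By Corollary~\ref{cor:shift}, $I-2\delta R$ is diagonal in the basis $(\phi_j)$, with $m$ entries equal to $-1$ and all
other entries positive. So both derivatives are injective, hence invertible by the Fredholm alternative, and
$\beta(z_-)=1$, $\beta(z_+)=m$. Lemma~\ref{lem:deg}(b) now yields
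\[
  0=\deg(\Theta_0,D,0)=-1+(-1)^m .
\]
Thus $m$ is even, and Theorem~\ref{thm:main} is proved. \qed

\section{Open problems}

For even $m$, Section~\ref{sec:local} provides solutions of every small size, but it does not show that they can be
chosen to depend continuously on $r$, and the count in Section~\ref{sec:global} gives no information. We do not know
whether the alternative (I) or (II) can fail for~\eqref{eq:NL} at such an eigenvalue.

\begin{thebibliography}{99}

\bibitem{Boe}
R.~B\"ohme.
Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme.
\emph{Math. Z.}, 127:105--126, 1972.

\bibitem{BCC}
A.-S. Bonnet-Ben Dhia, L.~Chesnel, and P.~Ciarlet, Jr.
$T$-coercivity for scalar interface problems between dielectrics and metamaterials.
\emph{ESAIM Math. Model. Numer. Anal.}, 46:1363--1387, 2012.

\bibitem{BCZ}
A.-S. Bonnet-Ben Dhia, P.~Ciarlet, Jr., and C.~M. Zw\"olf.
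Time harmonic wave diffraction problems in materials with sign-shifting coefficients.
\emph{J. Comput. Appl. Math.}, 234:1912--1919, 2010.

\bibitem{CCC}
C.~Carvalho, L.~Chesnel, and P.~Ciarlet, Jr.
Eigenvalue problems with sign-changing coefficients.
\emph{C. R. Math. Acad. Sci. Paris}, 355:671--675, 2017.

\bibitem{CE}
F.~H. Clarke and I.~Ekeland.
Hamiltonian trajectories having prescribed minimal period.
\emph{Comm. Pure Appl. Math.}, 33:103--116, 1980.

\bibitem{Dei}
K.~Deimling.
\emph{Nonlinear Functional Analysis}.
Springer, Berlin, 1985.

\bibitem{FMP}
P.~M. Fitzpatrick, I.~Massab\`o, and J.~Pejsachowicz.
Complementing maps, continuation and global bifurcation.
\emph{Bull. Amer. Math. Soc. (N.S.)}, 9:79--81, 1983.

\bibitem{FPR}
P.~M. Fitzpatrick, J.~Pejsachowicz, and L.~Recht.
Spectral flow and bifurcation of critical points of strongly-indefinite functionals. I. General theory.
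\emph{J. Funct. Anal.}, 162:52--95, 1999.

\bibitem{Ize}
J.~Ize.
Bifurcation theory for Fredholm operators.
\emph{Mem. Amer. Math. Soc.}, 7(174), 1976.

\bibitem{Kra}
M.~A. Krasnosel'skii.
\emph{Topological Methods in the Theory of Nonlinear Integral Equations}.
Pergamon Press, Oxford, 1964.

\bibitem{MMV}
R.~Mandel, Z.~Moitier, and B.~Verf\"urth.
Nonlinear Helmholtz equations with sign-changing diffusion coefficient.
\emph{C. R. Math. Acad. Sci. Paris}, 360:513--538, 2022.
Numbering as in arXiv:2107.14516.

\bibitem{Mar}
A.~Marino.
La biforcazione nel caso variazionale.
\emph{Confer. Sem. Mat. Univ. Bari}, 132, 1973.

\bibitem{Nir}
L.~Nirenberg.
\emph{Topics in Nonlinear Functional Analysis}.
Courant Institute of Mathematical Sciences, New York, 1974.

\bibitem{PW}
J.~Pejsachowicz and N.~Waterstraat.
Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type.
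\emph{J. Fixed Point Theory Appl.}, 13:537--560, 2013.

\bibitem{Rab71}
P.~H. Rabinowitz.
Some global results for nonlinear eigenvalue problems.
\emph{J. Funct. Anal.}, 7:487--513, 1971.

\bibitem{Rab77}
P.~H. Rabinowitz.
A bifurcation theorem for potential operators.
\emph{J. Funct. Anal.}, 25:412--424, 1977.

\bibitem{SW}
R.~Skiba and N.~Waterstraat.
A topologist's proof of Krasnosel'skii's bifurcation theorem.
arXiv:2611.23262, 2026.

\bibitem{Why}
G.~T. Whyburn.
\emph{Topological Analysis}.
Princeton University Press, Princeton, 1958.

\end{thebibliography}

\end{document}
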